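\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sq}{\mathrel{\square}}

\title{A short proof of subanalytic $p$-adic cell decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cluckers' cell decomposition theorem, which
describes the norm of a $p$-adic subanalytic function on finitely many
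cells. The proof uses model-theoretic compactness and classical facts on
the local ring of convergent power series. It needs no rigid analysis, no
semialgebraic cell decomposition and no earlier quantifier elimination
theorem. We also derive the main application, Denef's conjecture on
parametrized analytic integrals.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Q_p$, with valuation ring
$R$ and a residue field of $q$ elements. A tuple $f=(f_i)$ of power series
converging on $R^{m+l}$ gives rise to the parametrized integral
\[
I(x)=\int_{R^l}\max_i|f_i(x,y)|\,|dy|,\qquad x\in R^m .
\]
The following was conjectured by Denef \cite{Denef1} and proved by Cluckers
in Chapter~5 of his thesis \cite{Cthesis}, published as \cite{Ccell}.

\begin{theorem}\label{thm:I}
The function $I$ is a $\Q$-linear combination of products of functions
$|h|$ and $v(h')$, with $h,h'$ subanalytic and $h'$ nowhere zero.
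\end{theorem}

The central result of the thesis, from which Theorem~\ref{thm:I} follows by
summing series, is the subanalytic cell decomposition theorem
(Theorem~\ref{thm:cell} below). Our purpose is to prove it in a simpler way.

The original proof rests on three substantial theories: the quantifier
elimination and Skolem functions of Denef and van den Dries \cite{DvdD}, the
analysis of holomorphic functions on nonstandard affinoids by van den Dries,
Haskell and Macpherson \cite{vdDHM}, and Denef's semialgebraic cell
decomposition \cite{Denef,Denef2}. The later and more general treatments
\cite{CLR,CL} develop a theory of analytic functions on discs with holes in
order to reduce to the algebraic case, and \cite{BvdD} quotes that theory.
The axiomatic proof in \cite{DH} starts from a hypothesis, $p$-optimality,
which in the subanalytic case is supplied by \cite{DvdD,vdDHM}.

We use none of these results. We work in an elementary extension of $K$,
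where an analytic function is a convergent power series evaluated at
infinitesimals. Instead of describing a function on a whole cell, we
describe it on the intersection of all cells through one point. This
intersection behaves either like an annulus or like a ball. On an annulus,
one summand of a Laurent expansion dominates. On a ball, a Tschirnhaus shift
lowers the Weierstrass degree. In both cases, the products of a monomial and
a unit form, together with zero, a field which is closed under all
operations of the language (Proposition~\ref{prop:main}). Quantifier
elimination, Skolem functions and cell decomposition then follow by
compactness.

\subsection*{Terminology and notation}
We write $v$ for the valuation, $\pi$ for a uniformizer, $|x|=q^{-v(x)}$,
and $P_n$ for the group of $n$-th powers in $K^\times$. This group is open
and has finite index. The Haar measure $|dy|$ gives $R^l$ measure~$1$.

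A \emph{restricted analytic function} $K^l\to K$ is given on $R^l$ by one
convergent power series over $K$, and is zero outside $R^l$. A set or
function is \emph{subanalytic} if it is definable in the field $K$ expanded
by all restricted analytic functions. This is one of the equivalent
definitions listed in \cite[\S5.1]{Cthesis}. Their equivalence, which is due
to \cite{DvdD}, plays no role in our proofs. A function is \emph{analytic
on} $D\subset K^m$ if it agrees on $D$ with a locally analytic function
defined on an open neighbourhood of $D$.

For $Z=(Z_1,\dots,Z_l)$, let $K\{Z\}$ be the local ring of power series that
converge on some neighbourhood of $0$, and let $\fm$ be its maximal ideal.
We use the following classical theorem; see \cite[Kap.~I]{GR}.

\begin{theorem}[R\"uckert, Weierstrass]\label{thm:W}
The ring $K\{Z\}$ is Noetherian. If $G\in K\{Z,U\}$, with $U$ one variable,
and $G(0,U)$ has finite order $d$, then $G$ is a unit of $K\{Z,U\}$ times a
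monic polynomial of degree $d$ in $K\{Z\}[U]$.
\end{theorem}

We also use two standard facts about an ideal $J$ of a Noetherian local ring
\cite[Ch.~10]{AM}: $\bigcap_N(J+\fm^N)=J$ (Krull), and
$J\cap\fm^N\subset\fm J$ for large $N$ (Artin--Rees). For model theory we
refer to \cite{Hodges}.

\section{Subanalytic cell decomposition}

\begin{definition}
The point $K^0$ is a cell. A \emph{cell} in $K^{m+1}$ is a set
\[
\{(x,t)\in D\times K\mid
|\alpha(x)|\sq_1|t-\gamma(x)|\sq_2|\beta(x)|,\ \ t-\gamma(x)\in\lambda P_n\}
\]
which projects onto a cell $D\subset K^m$. Here $\lambda\in K$, $n>0$, the
functions $\alpha,\beta:K^m\to K^\times$ and $\gamma:K^m\to K$ are
subanalytic, and each $\sq_i$ is $<$ or no condition. We call $D$ the base,
$\gamma$ the center and $\lambda P_n$ the coset. The cell is \emph{analytic}
if $D$ is an analytic cell (or $K^0$) and $\alpha,\beta,\gamma$ are analytic
on $D$.
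\end{definition}

\begin{theorem}[Cluckers]\label{thm:cell}
Let $X\subset K^{m+1}$ be subanalytic, $m\geq0$, and let $f_j:X\to K$ be
finitely many subanalytic functions. Then $X$ has a finite partition into
cells such that on each cell, with center $\gamma$ and coset $\lambda P_n$,
\begin{equation}\label{eq:main}
|f_j(x,t)|=|\delta_j(x)|\,\big|(t-\gamma(x))^{a_j}\lambda^{-a_j}\big|^{1/n}
\end{equation}
for some integers $a_j$ and subanalytic functions $\delta_j:K^m\to K$. If
$\lambda=0$, then $a_j=0$ and the last factor is read as $1$. The cells can
be taken analytic, with the $\delta_j$ analytic on the base.
\end{theorem}

\subsection*{Roots and infinitesimals}
Let $e$ be the number of roots of unity in $K$. The group $P_e$ is torsion
free: if $y^e$ is a root of unity, then so is $y$, and hence $y^e=1$. Thus
$z\mapsto z^n$ is an isomorphism $P_e\to P_{en}$. Let $\rho_n:K\to K$ be its
inverse, extended by zero. Then
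\begin{equation}\label{eq:rho}
\rho_n(bz^{en})=\rho_n(b)\,z^e\qquad\text{for all }b,z .
\end{equation}
Let $\cL$ consist of the function symbols $+,-,\cdot,{}^{-1}$ (with
$0^{-1}=0$), the $\rho_n$, the restricted analytic functions and the
constants from $K$. The $\cL$-definable sets in $K$ are the subanalytic
sets.

Fix a $(2^{\aleph_0})^+$-saturated elementary extension $K_1$ of $K$, with
valuation ring $R_1$, and keep the notation $v$, $|\cdot|$, $P_n$ in $K_1$.
By \emph{compactness} we mean the following property of families of at most
$2^{\aleph_0}$ definable sets in $K_1^m$: if the intersection of one family
is covered by another family, then the same holds for finite subfamilies.

An element $z\in K_1$ is \emph{finite} if $|z|\leq|\pi^j|$ for some
$j\in\Z$, \emph{infinitesimal} if this holds for all $j\in\Z$, and
\emph{infinite} if it is not finite. Since $R$ is compact, a finite element
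is uniquely the sum of an element of $K$, its \emph{standard part}, and an
infinitesimal.

A series $F\in K\{Z\}$ can be evaluated at any tuple $z$ of infinitesimals,
because $F(\pi^jZ)$ defines a restricted analytic function for large $j$.
Statements that hold near $0$ in $K^l$ transfer to $K_1$. Hence evaluation
respects sums, products and substitution of series without constant term,
and $F(z)-F(0)$ is infinitesimal.

From now on, $E$ denotes the set of values of all $\cL$-terms at some tuple
$\xi\in K_1^m$. It is a field of cardinality $2^{\aleph_0}$ which contains
$K$ and is closed under the evaluations just described. For every $n>0$,
\begin{equation}\label{eq:div}
\text{each $b\in E^\times$ equals $\kappa z^n$ for some
$\kappa\in K^\times$ and $z\in E^\times$.}
\end{equation}
Indeed, choose $\kappa\in K^\times$ with $b/\kappa\in P_{en}$ and put
$z=\rho_n(b/\kappa)$.

\subsection*{Two lemmas}

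\begin{lemma}\label{lem:fin}
Assign an integer weight to each exponent in $\N^l$. For $F\in K\{Z\}$, let
$F_k$ be the part of $F$ supported on the exponents of weight $k$. Then
\[
F=\sum_{k\in S}F_k\,(1+G_k)
\]
for some finite set $S\subset\Z$ and some $G_k\in\fm$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal generated by all $F_k$. Since $F\in J+\fm^N$ for every
$N$, we have $F\in J$. Choose $N$ with $J\cap\fm^N\subset\fm J$. Choose a
finite $S$ which contains the weights of all exponents of degree less than
$N$, and such that the $F_k$ with $k\in S$ generate $J$. Then
$F-\sum_{k\in S}F_k$ lies in $J\cap\fm^N$, hence in
$\fm J=\sum_{k\in S}\fm F_k$.
\end{proof}

An \emph{$E$-cell} is a nonempty set
\[
\{t\in K_1\mid|\alpha|\sq_1|t-\gamma|\sq_2|\beta|,\ \ t-\gamma\in\lambda P_n\}
\]
with $\alpha,\beta\in E^\times$, $\gamma\in E$, $\lambda\in K$ and $n>0$.

\begin{lemma}\label{lem:cells}
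\textup{(i)} Every $E$-cell contains a point of $E$.

\textup{(ii)} Given finitely many $E$-cells $A_i$ with centers $\gamma_i$,
there is a finite partition of $K_1$ into $E$-cells $C$ with the following
properties. Each $C$ is contained in or disjoint from each $A_i$. On $C$,
each $|t-\gamma_i|$ is constant or equal to $|t-\gamma|$, where $\gamma$ is
the center of $C$.
\end{lemma}

\begin{proof}
(i) If $\lambda=0$ or there are no bounds, take $\gamma+\lambda$. Suppose
that $\lambda\neq0$ and $\sq_2$ is $<$, and write $\beta=\kappa z^n$ by
\eqref{eq:div}. For a suitable $j\in\Z$, the element $y=\lambda(\pi^jz)^n$
satisfies $v(\beta)<v(y)\leq v(\beta)+n$. Then $|y|$ is the largest norm
below $|\beta|$ attained on $\lambda P_n$, so $\gamma+y$ lies in the cell.
The case where only $\sq_1$ is $<$ is symmetric.

(ii) Let $S$ be the set of the $\gamma_i$, which we may assume nonempty. Let
$n_0$ be a common multiple of the exponents in the cosets of the $A_i$.
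Choose $N\geq1$ with $1+\pi^NR\subset P_{n_0}$, and write $z\equiv z'$ for
$z/z'\in1+\pi^NR_1$. Let $n$ be a common multiple of $n_0$ and the order of
$(R/\pi^NR)^\times$. Then $z\equiv z'$ whenever $|z|=|z'|$ and
$z/z'\in P_n$. Mark the bounds $|\alpha_i|,|\beta_i|$ of the $A_i$, and the
norms $|\pi^j(\gamma-\gamma')|$ for distinct $\gamma,\gamma'\in S$ and
$-N\leq j\leq N$.

For $\gamma\in S$, split $K_1\setminus\{\gamma\}$ according to the coset of
$t-\gamma$ modulo $P_n$ and according to whether $|t-\gamma|$ is below,
equal to or above each marked norm. The nonempty parts are $E$-cells with
center $\gamma$. On such a part $C$, for each $\gamma'\in S\setminus\{\gamma\}$,
one of the following holds.
\begin{itemize}
\item[(a)] $|t-\gamma|\leq|\pi^N(\gamma-\gamma')|$. Then
$t-\gamma'\equiv\gamma-\gamma'$.
\item[(b)] $|t-\gamma|\geq|\pi^{-N}(\gamma-\gamma')|$. Then
$t-\gamma'\equiv t-\gamma$.
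\item[(c)] $|t-\gamma|$ equals a marked norm. Then
$|t-t'|\leq|\pi^N(t-\gamma)|$ for all $t,t'\in C$. So if
$|t-\gamma'|\geq|t-\gamma|$ at one point of $C$, then $t-\gamma'$ is
constant modulo $\equiv$ on $C$.
\end{itemize}
Order $S$, and assign each $t\notin S$ to the first of its nearest points in
$S$. By (a)--(c), if one point of $C$ is assigned to $\gamma$, then all
points of $C$ are. Keep these parts $C$, for all $\gamma\in S$, and add the
points of $S$ as singletons. This is a partition of $K_1$. On a part that we
kept, each $t-\gamma_i$ is, modulo $\equiv$, either constant or equal to
$t-\gamma$. This gives both properties, since $n_0\mid n$ and the bounds of
the $A_i$ are marked.
\end{proof}

\subsection*{Terms in one variable}
For $t_0\in K_1$, let $B(t_0)$ be the intersection of all $E$-cells which
contain $t_0$. These cells form a downward directed family, by
Lemma~\ref{lem:cells}(ii). So by compactness,
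\begin{equation}\label{eq:nbhd}
\text{a definable set containing $B(t_0)$ contains an $E$-cell through $t_0$.}
\end{equation}

\begin{proposition}\label{prop:main}
Let $t_0\in K_1$ and $B=B(t_0)$. There is $\gamma\in E$ with the following
property. Every $\cL$-term $\tau(t)$ with parameters in $E$ vanishes
everywhere or nowhere on $B$, and satisfies
\[
|\tau(t)|^n=|b\,(t-\gamma)^k|\qquad\text{on }B
\]
for some $b\in E$, $n>0$ and $k\in\Z$.
\end{proposition}

\begin{proof}
If $t_0\in E$, then $B=\{t_0\}$ and we take $k=0$. Suppose $t_0\notin E$.
All functions below are functions of $t\in B$, and we call such a function
infinitesimal, or infinite, if all its values are. Let $\gamma\in E$ and
$r\in E^\times$. By the definition of $B$, the function $t-\gamma$ takes its
values in one coset of each $P_n$, and $(t-\gamma)/r$ is infinitesimal, or
infinite, as soon as its value at $t_0$ is.

\medskip\noindent\textbf{Step 1: monomials and generators.}
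We distinguish two cases. In each we define a multiplicative group of
functions, the \emph{monomials}, and a set of infinitesimal functions, the
\emph{generators}.

\emph{Annulus case: there is $\gamma\in E$ such that $(t-\gamma)/r$ is
infinitesimal or infinite for every $r\in E^\times$.} Fix this $\gamma$.
Choose $\lambda_n\in K^\times$ with $t-\gamma\in\lambda_nP_{en}$, and put
$s_n=\rho_n((t-\gamma)/\lambda_n)$. Then $t-\gamma=\lambda_ns_n^n$, and
$s_n\in K^\times s_{nl}^l$ for all $l>0$ by \eqref{eq:rho}. The monomials
are the functions $bs_n^k$ with $b\in E^\times$, $n>0$ and $k\in\Z$. If
$k\neq0$, then by \eqref{eq:div}
\begin{equation}\label{eq:mon}
bs_n^k=\kappa\,(zs_n^{\pm1})^{|k|}\qquad\text{with }\kappa\in K^\times,\
z\in E^\times .
\end{equation}
The $n$-th power of $zs_n^{\pm1}$ has the form $((t-\gamma)/r)^{\pm1}$. So a
monomial with $k\neq0$ is infinitesimal or infinite. The generators are the
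infinitesimal monomials and $0$.

\emph{Ball case: there is no such $\gamma$.} Then for each $\gamma\in E$,
some $(t_0-\gamma)/r$ has a nonzero standard part. After rescaling $r$, this
standard part is $1$, and
\begin{equation}\label{eq:ball}
t-\gamma=r(1+u),\qquad\text{with $u=(t-\gamma-r)/r$ infinitesimal.}
\end{equation}
The monomials are the elements of $E^\times$. The generators are the
infinitesimal elements of $E$ and the infinitesimal functions $(t-\gamma)/r$
with $\gamma\in E$ and $r\in E^\times$.

In both cases, let $\cO$ be the ring of all functions $F(u_1,\dots,u_l)$,
where $F\in K\{Z\}$ and the $u_i$ are generators. Let $\fn$ consist of those
with $F(0)=0$. Then $\cO=K+\fn$, and substituting elements of $\fn$ into a
convergent series gives an element of $\cO$. By the binomial series, the
elements of $1+\fn$ are invertible and have roots of all orders in $1+\fn$.
So $\cO^\times=K^\times(1+\fn)$. Each monomial either lies in $\cO$, or is
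infinite and has its inverse in $\cO$.

\medskip\noindent\textbf{Step 2: each nonzero $f\in\cO$ is a monomial times
an element of $\cO^\times$.} Below, $c$ denotes a tuple of infinitesimals in
$E$, which we enlarge when needed. Recall that a finite element of $E$ is an
element of $K$ plus an infinitesimal of $E$.

\emph{Annulus case.} Express the generators occurring in $f$ through a
single $s=s_n$. By \eqref{eq:mon}, we may assume that those outside $E$ have
the form $zs$ or $z/s$. Let $u$ be one of the first kind and $w$ one of the
second kind, each with $|z|$ maximal; if a kind does not occur, use $0$. The
others are multiples of $u$ or $w$ by finite elements of $E$. Therefore
$f=F(c,u,w)$ for some $F\in K\{Z,U,W\}$, and $uw$ is an infinitesimal of
$E$.

Give $Z^\nu U^iW^j$ the weight $i-j$. Then $F_k=U^kH_k(Z,UW)$ for $k\geq0$
and $F_k=W^{-k}H_k(Z,UW)$ for $k<0$, with $H_k$ convergent. Hence
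$F_k(c,u,w)=b_ks^k$ with $b_k\in E$, and Lemma~\ref{lem:fin} gives
\[
f=\sum_{k\in S}b_ks^k(1+\varepsilon_k),\qquad\varepsilon_k\in\fn .
\]
Let $b_ks^k$ have the largest norm at $t_0$ among these monomials. The
quotient of any other by it is an infinitesimal monomial or zero. Thus
$f\in b_ks^k(1+\fn)$.

\emph{Ball case.} We may assume that $f$ involves a generator of the form
$(t-\gamma)/r$. Let $u$ be such a generator with $|r|$ minimal. Any other
equals
\[
\frac{t-\gamma'}{r'}=\frac r{r'}\,u+\frac{\gamma-\gamma'}{r'},
\]
where $r/r'$ is finite, and so the last summand is infinitesimal. Therefore
$f=F(c,u)$ for some $F\in K\{Z,U\}$. Lemma~\ref{lem:fin}, with the degree in
$U$ as weight, gives
\[
f=\sum_{k\in S}b_ku^k\big(1+G_k(c,u)\big),\qquad b_k\in E,\quad G_k(0,0)=0 .
\]
Let $b$ be a coefficient $b_k$ of largest norm, and write
$b_k/b=\kappa_k+c_k'$ with $\kappa_k\in K$ and $c_k'$ infinitesimal. Adding
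the $c_k'$ to $c$, we get $f=b\,G(c,u)$ for a convergent series $G$ with
\[
G(0,U)=\sum_{k\in S}\kappa_kU^k\big(1+G_k(0,U)\big).
\]
This series has finite order, namely the least $k$ with $\kappa_k\neq0$.

It remains to prove the following by induction on $d$: \emph{if $G(0,U)$ has
order $d$, then $G(c,u)\in E^\times\cO^\times$ for every $c$ and every
generator $u$ of the form $(t-\gamma)/r$.} This is clear for $d=0$. If
$d>0$, then by Theorem~\ref{thm:W}, $G(c,u)$ is an element of $\cO^\times$
times a polynomial $Q\in E[t]$ of degree $d$. Choose a new $\gamma\in E$
such that the expansion of $Q$ in powers of $t-\gamma$ has no term of degree
$d-1$. Substitute $t-\gamma=r(1+u')$ from \eqref{eq:ball}, and factor out
the coefficient $b'$ of largest norm. This gives
\[
Q=b'\sum_{k=0}^d(\kappa_k+c_k')(1+u')^k ,
\]
with new infinitesimals $c_k'\in E$ and new $\kappa_k\in K$, not all zero,
such that $\kappa_{d-1}=0$. The coefficient of $T^{d-1}$ in $(T-1)^d$ is
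$-d\neq0$, so $\sum_k\kappa_kT^k$ is not a multiple of $(T-1)^d$. Hence
$\sum_k\kappa_k(1+U)^k$ has order less than $d$, and the induction
hypothesis applies.

\medskip\noindent\textbf{Step 3: terms.}
Let $\cA$ be the set of products of a monomial and an element of $\cO$. It
is a ring, because of two monomials one is an $\cO$-multiple of the other.
By Step~2, its nonzero elements are monomials times elements of $1+\fn$. So
they vanish nowhere, and $\cA$ is a field. It contains $E$, and it contains
$t$, by $t=\gamma+\lambda_1s_1$ or by \eqref{eq:ball}.

Let $g$ be a restricted analytic function and $f=(f_1,\dots,f_l)$ a tuple in
$\cA$. Each $f_i$ is infinite or equals $\kappa_i+\varepsilon_i$ with
$\kappa_i\in K$ and $\varepsilon_i\in\fn$. If some $f_i$ is infinite or some
$\kappa_i\notin R$, then $g(f)=0$. Otherwise $g(f)$ is the value of the
Taylor series $g(\kappa+Z)$ at $\varepsilon$, and lies in $\cO$.

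Each monomial is an element of $E^\times$ times an $en$-th power of a
monomial, and each element of $1+\fn$ is an $en$-th power in $\cO$. So each
$f\in\cA$ equals $bh^{en}$ with $b\in E$ and $h\in\cA$. By \eqref{eq:rho},
$\rho_n(f)=\rho_n(b)h^e\in\cA$.

Thus every term with parameters in $E$ defines an element of $\cA$. If it is
nonzero, it has the same norm as a monomial, which proves the proposition.
In the ball case, $k=0$ and $\gamma$ is arbitrary.
\end{proof}

\begin{cor}\label{cor:terms}
The $\cL$-structure $K$ has quantifier elimination. For each formula
$\varphi(x,t)$ there is a term $\tau(x)$ such that $\exists t\,\varphi(x,t)$
is equivalent to $\varphi(x,\tau(x))$. In particular, $E$ is an elementary
substructure of $K_1$, and every subanalytic function $K^m\to K$ is given by
a term.
\end{cor}

\begin{proof}
First let $\varphi$ be quantifier free, that is, a Boolean combination of
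equations. Suppose that $\varphi(\xi,t_0)$ holds in $K_1$, and let $E$ be
generated by $\xi$. By Proposition~\ref{prop:main}, $\varphi(\xi,t)$ holds
on $B(t_0)$. By \eqref{eq:nbhd} it holds on an $E$-cell, and by
Lemma~\ref{lem:cells}(i) it holds at a point $\tau(\xi)$ of $E$. By
compactness, finitely many terms $\tau$ suffice for all $\xi$. They can be
glued into one term, because the characteristic function of a quantifier
free set is a term: that of $\sigma\neq0$ is $\sigma\sigma^{-1}$.

This eliminates one quantifier. By induction all quantifiers can be
eliminated, and so the statement holds for every $\varphi$. The last two
assertions follow from the Tarski--Vaught test and by taking for $\varphi$
the graph of the function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
We use induction on $m$. By Corollary~\ref{cor:terms}, the characteristic
function of $X$ and the $f_j$, extended by zero, are terms. Fix
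$\xi\in K_1^m$ and let $E$ be generated by $\xi$. We first decompose the
fiber $X_\xi\subset K_1$.

By Proposition~\ref{prop:main} and \eqref{eq:nbhd}, each point of $X_\xi$
lies in an $E$-cell $A\subset X_\xi$ on which
$|f_j(\xi,t)|^n=|b_j(t-\gamma_A)^{k_j}|$ for all $j$, with
$b_j,\gamma_A\in E$. By compactness, finitely many such $A$ cover $X_\xi$.
Apply Lemma~\ref{lem:cells}(ii) to these cells and the singletons
$\{\gamma_A\}$. We obtain a partition of $X_\xi$ into $E$-cells $C$ such that
\[
|f_j(\xi,t)|^n\,|t-\gamma|^{-a_j}\quad\text{is constant on }C,
\]
where $\gamma$ is the center of $C$, and $n>0$ and $a_j\in\Z$ depend on $C$.
For singletons we take $a_j=0$ and $\delta_j=f_j(\xi,\gamma)$. For the other
cells, we multiply $n$ and the $a_j$ by a common factor and split $C$ into
cosets, so that its coset becomes $\lambda P_n$ with this same $n$. As $E$
is an elementary substructure, $C$ contains a point
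$t_1=\gamma+\lambda z^n$ with $z\in E^\times$. Then \eqref{eq:main} holds on
$C$ with $\delta_j=f_j(\xi,t_1)z^{-a_j}\in E$.

All the elements $\alpha,\beta,\gamma,\delta_j$ in this decomposition are
values of terms at $\xi$. Let $D$ be the set of $x$ at which the same terms,
with the same $\lambda,n,a_j,\sq_i$, describe a partition of $X_x$ into
nonempty sets on which \eqref{eq:main} holds, with
$\alpha(x),\beta(x)\neq0$. Then $D$ is definable over $K$ and contains
$\xi$. By compactness, finitely many such sets $D$ cover $K_1^m$, and hence
$K^m$. We shrink them so that they are disjoint.

Split each $D$ further according to which subterms of its terms vanish. On
each piece, replace $\sigma^{-1}$ and $\rho_n(\sigma)$ by $0$ whenever
$\sigma$ vanishes. Restricted analytic functions are locally analytic
everywhere, and ${}^{-1}$ and $\rho_n$ are locally analytic on $K^\times$.
So the terms are analytic on each piece. Finally, if $m>0$, partition the
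pieces into analytic cells by the induction hypothesis. Redefining $\alpha$
and $\beta$ to be $1$ at their zeros completes the proof.
\end{proof}

\section{Parametrized analytic integrals}

Let $\Omega(K^m)$ be the $\Q$-algebra generated by the functions $|h|$ and
$v(h')$, for subanalytic $h:K^m\to K$ and $h':K^m\to K^\times$. It contains
the characteristic functions of subanalytic sets. Theorem~\ref{thm:I} is a
special case of the next result, which we deduce in the usual way
\cite{Denef1,Ccell} and state in the form used in \cite{CGH}.

\begin{theorem}\label{thm:int}
For each $f\in\Omega(K^{m+l})$ there is $g\in\Omega(K^m)$ such that
$g(x)=\int_{K^l}f(x,y)\,|dy|$ whenever $f(x,\cdot)$ is absolutely
integrable.
\end{theorem}

\begin{proof}
By Fubini's theorem and induction we may take $l=1$. Apply
Theorem~\ref{thm:cell} to the subanalytic functions occurring in $f$. It
suffices to integrate over one cell, with $x$ in its base, and we may assume
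$\lambda\neq0$. Put $k=v((t-\gamma(x))/\lambda)/n\in\Z$. Then
\eqref{eq:main} reads $|f_j|=|\delta_j(x)|q^{-a_jk}$. The set of $t$ in
$\gamma(x)+\lambda P_n$ with a given $k$ has measure $\epsilon q^{-nk}$, for
a constant $\epsilon\in\Q$. So the integral equals
\[
\sum_{k_1(x)\leq k<k_2(x)}\phi(x,k),\qquad
\phi(x,k)=\sum_{i\geq0,\ a\in\Z}h_{ia}(x)\,k^iq^{ak},
\]
with finitely many $h_{ia}\in\Omega(K^m)$. Each bound $k_1,k_2$ is either
infinite for all $x$ or, by Corollary~\ref{cor:terms}, equal to $v(h(x))$
for a subanalytic $h:K^m\to K^\times$.

Write $k^iq^{ak}=\Phi_{ia}(k+1)-\Phi_{ia}(k)$, where $\Phi_{ia}(k)$ is
$q^{ak}$ times a polynomial over $\Q$. Put
$\Phi(x,k)=\sum h_{ia}(x)\Phi_{ia}(k)$ and
$g(x)=\Phi(x,k_2(x))-\Phi(x,k_1(x))$, omitting any summand with an infinite
bound. Then $g\in\Omega(K^m)$. If both bounds are finite, the sum telescopes
to $g(x)$. If $k_2=+\infty$ and the sum converges, then $\phi(x,k)\to0$ as
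$k\to+\infty$. Comparing growth rates gives $h_{ia}(x)=0$ for $a\geq0$, and
so $\Phi(x,k)\to0$. The same argument applies at $-\infty$. Thus the sum
equals $g(x)$ whenever it converges.
\end{proof}

\section*{Some remarks}

Theorem~\ref{thm:cell} implies its version for arbitrary elementary
extensions of $K$, which is also stated in \cite[\S5.2]{Cthesis}. Treat the
parameters as additional first variables, transfer the decomposition, and
take fibers.

Theorem~\ref{thm:int} contains the integration theorem of \cite{Ccell},
where the integral is declared to be zero unless $f(x,\cdot)$ is integrable
for all $x$. The thesis instead assigns the value zero separately at each
non-integrable parameter, and with that convention closure under integration
fails. Indeed, let $f(x,t,y)=\mathbf 1_R(y)+v(t)-v(x)^2$ for $xt\neq0$, and
$f=1$ otherwise. Integrating over $y$ would give the characteristic function
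$\chi$ of $\{xt\neq0,\ v(t)=v(x)^2\}$. If $\chi$ were in $\Omega(K^2)$, then
$\int\chi\,|t|^{-2}|dt|=(1-q^{-1})q^{v(x)^2}$ would agree on $K^\times$ with
an element of $\Omega(K)$. But by Theorem~\ref{thm:cell}, such an element
grows at most like a power of $|x|$.

\section*{History and credits}

Theorems~\ref{thm:I} and~\ref{thm:cell} are due to Cluckers, who also passes
from fibers to families by compactness. Quantifier elimination and Skolem
functions for subanalytic sets are due to Denef and van den Dries
\cite{DvdD}, and Lemma~\ref{lem:fin} is a variant of their finiteness lemma.
Descriptions of definable functions by terms appear in \cite{CLR}.
Lemma~\ref{lem:cells} is of a kind familiar from
\cite{Denef,Denef2,DvdD}.

The closest models for our argument come from real geometry. Van den Dries,
Macintyre and Marker \cite{vdDMM} add roots to the analytic language and
study the value group of a one-element extension. Van den Dries and
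Speissegger \cite{vdDS} derive preparation theorems from such valuation
statements, and Nowak \cite{Nowak} does so by analysing terms at
infinitesimals. Splitting a series in $u$ and $w$ by means of the product
$uw$ is a device from the preparation theorems of Parusi\'nski \cite{Par}
and Lion and Rolin \cite{LR}.

Working modulo infinitesimals is the coarsening of the valuation used by Ax
and Kochen. Our two cases are the classical alternative between extensions
that enlarge the value group and immediate ones \cite{Kap}, which
\cite{BvdD} treats for analytic structures. The descent in the ball case is
the Newton--Puiseux algorithm with a Tschirnhaus shift. The contribution of
this paper is to combine these ideas in Proposition~\ref{prop:main}, which
replaces both the affinoid theory and the semialgebraic theory.

\end{document}
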